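\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Scheduling Jobs that Revisit Machines\\ within Congestion plus Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider preemptive job shops in which a job may return to a machine many times. For unit operations, this is packet routing along walks that may repeat edges. Every schedule is at least as long as the congestion $C$, the largest load of a machine, and the dilation $D$, the largest length of a job. Leighton, Maggs and Rao proved that $O(C+D)$ steps suffice when operations have unit length and no job returns to a machine. Whether this remains true with repeated visits is a long-standing question. The best published general bound loses a factor $O(\log m/\log\log m)$ on $m$ machines.

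We answer the question affirmatively whenever no job spends more than a logarithmically small fraction of $C+D$ on a single machine. If a unit-time job visits each machine at most $P$ times, then $O(C+D+P\log P)$ steps suffice, for any number of jobs and machines. For arbitrary operation lengths we obtain makespan $(1+\eps)C+O_\eps(D+P\log(\Delta+2))$. Here $P$ bounds the total time of a job on a machine, and $\Delta$ bounds the number of other jobs that share a machine with a given job. The proof averages over random machine prices to get a feasible schedule that misses few jobs, and then patches independent copies of that schedule together by a percolation argument. The results are existential, and the question for unrestricted $P$ remains open.
\end{abstract}

\section{Introduction}

Many scheduling tasks consist of moving jobs through shared resources in a prescribed order. A packet crosses the links of its route, and a wafer passes through the stations of a factory. The same resource often occurs on a route more than once. A packet that has to visit a sequence of waypoints may cross one link repeatedly, and a wafer returns to the same station for each layer.

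The standard model for these tasks is the \emph{job shop}. A job is a chain of operations, each of which needs a given machine for a given time, and the aim is to minimize the \emph{makespan}, the time at which the last job ends. We allow preemption. Two lower bounds are immediate: the \emph{congestion} $C$, which is the largest total work on a machine, and the \emph{dilation} $D$, which is the largest total work of a job.

Leighton, Maggs and Rao~\cite{LMR} showed that these bounds are tight up to a constant factor when operations have unit length and every job visits each machine at most once. Their proof cuts time into ever shorter frames. It relies on the fact that one job contributes only a small part of a machine's load in any frame. If a job can visit a machine $P$ times, this fails once the frames have length about $P$, however large $C$ and $D$ are. We know of no earlier $O(C+D)$ bound that covers arbitrary routes and a growing number of visits. In this paper we prove such a bound for $P$ as large as $(C+D)/\log(C+D)$.

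\subsection{Results}

Let $P$ be the largest total time that one job spends on one machine, and let $p$ be the smallest nonzero such total. Let $\Delta$ be the largest number of other jobs with which one job shares a machine.

\begin{itemize}
\item For every $\eps\in(0,1)$, every job shop has a preemptive schedule of makespan
\[
(1+\eps)C+O\Big(\frac{D}{\eps^2}+\frac{P\log(\Delta+2)}{\eps^3}\Big).
\]
It follows that makespan $O(C+D+P\log(P/p))$ is always attainable. In particular, $O(C+D)$ suffices whenever the nonzero job--machine totals are within a constant factor of each other. There is no restriction on the number, the lengths or the order of the operations. These bounds are proved in Section~\ref{sec:main}.

\item Packets whose walks use each edge at most $P$ times can be delivered in $O(C+D+P\log P)$ steps. This is optimal up to a constant factor for all $P=O((C+D)/\log(C+D))$. The case $P=1$ is the theorem of Leighton, Maggs and Rao. This result appears in Section~\ref{sec:unit}.
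\end{itemize}

The proof has two steps. In the first, each machine draws a random price that slows down all of its operations, and each job moves at the resulting speeds from a random starting time, ignoring all other jobs. This motion is infeasible. We show that it becomes feasible when every velocity is replaced by its conditional expectation given the current positions of all jobs. The replacement does not change the distribution of the positions at any fixed time, so each job is completed with high probability.

The resulting schedule has no finite range of dependence, so the Lov\'asz Local Lemma cannot be used to complete all jobs at once. In the second step we instead draw many independent schedules and assign each job to one that completes it. A percolation argument lets us do this so that each machine serves only two schedules. Rounding a fractional partition of the jobs into groups then reduces this factor of two to $1+\eps$.

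Section~\ref{sec:heavy} treats job shops that violate our condition on $P$.

\begin{itemize}
\item The bound $O(C+D)$ survives if each machine has a bounded number of jobs that violate the condition. For arbitrary job shops we obtain $(1+\eps)C+O_\eps\big(D+\sqrt{CD\log(\Delta+2)}\big)$.
\end{itemize}

We do not prove $O(C+D)$ for all job shops, and we do not give a polynomial-time algorithm. Section~\ref{sec:open} discusses both questions.

\subsection{Related Work}

\subsubsection*{Jobs that visit each machine once}
The theorem of~\cite{LMR} was made algorithmic by Leighton, Maggs and Richa~\cite{LMRicha}. Rothvo\ss~\cite{Rothvoss} gave a shorter proof, and Haeupler et al.~\cite{HMRST} recently studied a dynamic version. All of these works use the Local Lemma. For operations of arbitrary integer length at most $p_{\max}$, still with one visit per machine, Feige and Scheideler~\cite{FS} obtained preemptive schedules within a factor $O(\log\log p_{\max})$ of $C+D$. They also showed that a nearly logarithmic factor can be necessary without preemption. Mastrolilli and Svensson~\cite{MS} proved a corresponding hardness of approximation.

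\subsubsection*{Jobs that revisit machines}
Shmoys, Stein and Wein~\cite{SSW} gave polylogarithmic guarantees for general job shops using random delays, and Goldberg, Paterson, Srinivasan and Sweedyk~\cite{GPSS} improved them. For preemptive and unit-time job shops, the best published general factor that we know of is $O(\log m/\log\log m)$, due to Bansal, Kimbrel and Sviridenko~\cite{BKS}. Schedules of length $C$ plus an error term follow from vector summation~\cite{Sev} and from fluid relaxations~\cite{BG}. Those error terms grow with the number of machines or the number of operations on the routes.

\subsubsection*{Techniques}
Our random prices are modeled on the product-form distribution of processor-sharing networks~\cite{Kelly}. A queue of length $k$ has weight $k!$ in that distribution, and writing $k!=\int_0^\infty \xi^ke^{-\xi}\,d\xi$ to decouple the customers goes back to McKenna and Mitra~\cite{MM}. Replacing a velocity by its conditional expectation is known as Markovian projection~\cite{Gyongy}. We justify it by the superposition principle~\cite{AGS}. The second step adapts the path-counting argument for Lipschitz percolation of Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS} to dependent sites. The partition into groups uses the rounding theorem of Karp et al.~\cite{Karp}.

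\section{Problem Definitions and Notation}
\label{sec:def}

A \emph{job shop} has $m$ machines and $n$ jobs. A job is a finite sequence of operations, each with a positive length and a machine. It is convenient to allow \emph{idle operations} as well, which have a length but need no machine. A \emph{preemptive schedule} processes the operations of each job in order, possibly with interruptions, and each machine works on at most one operation at a time.

Let $p_{ij}$ be the total length of the operations of job $j$ on machine $i$. Let $D_j$ be the total length of job $j$, including its idle operations. The \emph{conflict graph} $G$ has the jobs as vertices, and two jobs are adjacent if they use a common machine. We write $N[j]$ for the set consisting of $j$ and its neighbors. The table below collects our parameters. The proofs use $C$, $D$, $P$ and $\Delta$ only as upper bounds, and we take $C$, $D$ and $P$ to be positive.

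\begin{center}
\begin{tabular}{|cl|cl|}
\hline
$C$ & $\max_i\sum_j p_{ij}$ & $P$ & $\max_{i,j}p_{ij}$\\
$D$ & $\max_j D_j$ & $p$ & $\min\{p_{ij}:p_{ij}>0\}$\\
$\Delta$ & maximum degree of $G$ & $\mu_j(x)$ & machine of job $j$ at position $x$\\
\hline
\end{tabular}
\end{center}

We lay out the operations of job $j$ as consecutive half-open intervals that fill $[0,D_j)$. For $x\in\R$, we let $\mu_j(x)$ be the machine of the operation containing $x$. We set $\mu_j(x)=\emptyset$ if that operation is idle or if $x\notin[0,D_j)$.

\begin{definition}
A \emph{partial schedule} of length $T$ consists of nondecreasing $1$-Lipschitz functions $y_j:[0,T]\to\R$, one for each job, such that for every machine $i$ and almost every $t$,
\begin{equation}\label{eq:cap}
\sum_{j:\ \mu_j(y_j(t))=i} y_j'(t)\le 1 .
\end{equation}
It \emph{completes} job $j$ if $y_j(0)\le0$ and $y_j(T)\ge D_j$. A \emph{fluid schedule} is a partial schedule that completes every job.
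\end{definition}

A job can thus be missed in two ways: it can begin ahead of its first operation, or it can fall short of the end of its last.

\begin{lemma}\label{lem:fluid}
A fluid schedule of length $T$ yields a preemptive schedule of makespan at most $T$ with finitely many preemptions.
\end{lemma}

\begin{proof}
For every job $j$ and every endpoint of one of its operations, mark the first time at which $y_j$ reaches that endpoint. The marks cut $[0,T]$ into finitely many intervals. Within one interval, each job stays inside a single operation or stays outside its route. By~\eqref{eq:cap}, the work done on a machine in the interval is at most the length of the interval. The machine can therefore execute these pieces of work one after another. The progress on an idle operation also fits in the interval, since $y_j$ is $1$-Lipschitz.
\end{proof}

\section{Preemptive Makespan}
\label{sec:main}

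Section~\ref{sec:prices} constructs a random partial schedule that misses few jobs. Section~\ref{sec:glue} combines samples of it into a fluid schedule and proves our main theorem.

\subsection{A random-price approach}
\label{sec:prices}

The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:partial}
Let $\beta,r\in(0,1)$. Every job shop has a random partial schedule of length
\[
\frac{C}{1-\beta}+\frac4\beta\Big(D+2P\ln\frac2r\Big)
\]
with the following property. If $F$ is the set of jobs that it does not complete, then $\Pr[S\subseteq F]\le r^{|S|}$ for every independent set $S$ of $G$.
\end{lemma}

\begin{remark}
\emph{Taking $r<1/n$ and applying a union bound already gives a fluid schedule of length $O(C+D+P\log n)$. The bound for larger sets $S$ is what will allow us to remove the dependence on $n$.}
\end{remark}

Throughout the subsection, we fix
\[
W=\frac{C}{1-\beta},\qquad A=\frac2\beta\Big(D+2P\ln\frac2r\Big),
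\]
and we work on the time interval $[-A,W+A]$. Its length is the one claimed in Lemma~\ref{lem:partial}.

We first define a random motion that ignores the machine constraints. Each machine $i$ draws an independent \emph{price} $\xi_i$ with density $\beta e^{-\beta\xi_i}$ on $(0,\infty)$. Let $c_j(x)=\xi_{\mu_j(x)}$, with the convention $\xi_\emptyset=1$, and define
\[
\theta_j(x)=\int_0^x c_j(u)\,du\quad(x\in\R),\qquad \Lambda_j=\theta_j(D_j).
\]
Then $\theta_j$ is an increasing piecewise linear bijection of $\R$, and $\Lambda_j$ is the time that job $j$ needs if it moves at speed $1/c_j$. Given the prices, each job independently draws a starting time $s_j$ uniformly from $[-\Lambda_j,W]$. Its position at time $t$ is
\[
X_j(t)=\theta_j^{-1}(t-s_j).
\]
The left end of the range of $s_j$ depends on the prices. This choice is essential in Lemma~\ref{lem:capacity} below.

Call a position vector at time $-A$ \emph{early for $j$} if its $j$th coordinate is positive. Call a position vector at time $W+A$ \emph{late for $j$} if its $j$th coordinate is less than $D_j$.

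\begin{lemma}\label{lem:tail}
Let $S$ be an independent set of $G$. The probability that $X(-A)$ is early for every $j\in S$ is at most $(r/2)^{2|S|}$. The same bound holds for the probability that $X(W+A)$ is late for every $j\in S$.
\end{lemma}

\begin{proof}
If $X_j(-A)>0$, then $s_j<-A$, and hence $\Lambda_j>A$. If $X_j(W+A)<D_j$, then $s_j+\Lambda_j>W+A$, and again $\Lambda_j>A$. The variable $\Lambda_j$ depends only on the prices of the machines that $j$ uses, so the variables $\Lambda_j$ with $j\in S$ are independent. It therefore suffices to show that $\Pr[\Lambda_j>A]\le(r/2)^2$.

Write $\Lambda_j=I_j+\sum_i p_{ij}\xi_i$, where $I_j$ is the total length of the idle operations of $j$. Let $\lambda=\beta/(2P)$. Since $(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$,
\[
\E\, e^{\lambda\Lambda_j}=e^{\lambda I_j}\prod_i\Big(1-\frac{p_{ij}}{2P}\Big)^{-1}\le e^{D_j/P}.
\]
Markov's inequality gives $\Pr[\Lambda_j>A]\le e^{D/P-\lambda A}=(r/2)^2$.
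\end{proof}

\subsubsection*{Averaging over the prices}

For a fixed time $t$, the change of variables $s_j=t-\theta_j(x_j)$ shows that the pair $(X(t),\xi)$ has joint density
\begin{equation}\label{eq:density}
f_t(x,\xi)=\prod_{i}\beta e^{-\beta\xi_i}\ \prod_j\frac{c_j(x_j)\,\mathbf 1[-\Lambda_j\le t-\theta_j(x_j)\le W]}{W+\Lambda_j}.
\end{equation}
Let $\rho_t(x)=\int f_t(x,\xi)\,d\xi$ be the density of $X(t)$. Where $\rho_t(x)>0$, define
\[
v_j(t,x)=\frac1{\rho_t(x)}\int\frac{f_t(x,\xi)}{c_j(x_j)}\,d\xi ,
\]
and set $v_j(t,x)=0$ elsewhere. This is the expected speed of job $j$ given that $X(t)=x$.

A crowded machine is evidence of a high price, because jobs linger where the price is high. The next lemma shows that this evidence is strong enough to keep the expected speeds within capacity, in every configuration.

\begin{lemma}\label{lem:capacity}
For every $t$, every $x\in\R^n$ and every machine $i$,
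\[
\sum_{j:\ \mu_j(x_j)=i}v_j(t,x)\le1 .
\]
Moreover, $0\le v_j(t,x)\le1$ for every job $j$.
\end{lemma}

\begin{proof}
Let $k$ be the number of jobs $j$ with $\mu_j(x_j)=i$. We may assume that $k\ge1$ and $\rho_t(x)>0$. Fix all prices other than $\xi_i$, and write $z=\xi_i$. Exactly $k$ of the factors $c_j(x_j)$ in~\eqref{eq:density} equal $z$, and the others do not depend on $z$. Hence $f_t(x,\xi)=z^ke^{-z}H(z)$, where
\[
H(z)=a\cdot\frac{e^{(1-\beta)z}}{\prod_j(W+\Lambda_j)}\cdot\prod_j\mathbf 1\big[\theta_j(x_j)\ge t-W\big]\,\mathbf 1\big[\Lambda_j-\theta_j(x_j)\ge-t\big]
\]
and $a>0$ does not depend on $z$.

We claim that $H$ is nondecreasing. As a function of $z$, the quantity $\Lambda_j$ is affine with slope $p_{ij}$. The quantity $\theta_j(x_j)$ is also affine. Its slope is the amount of work of $j$ on machine $i$ that precedes position $x_j$, which lies in $[0,p_{ij}]$. So both $\theta_j(x_j)$ and $\Lambda_j-\theta_j(x_j)$ are nondecreasing in $z$, and so is every indicator. The logarithmic derivative of the remaining factor is
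\[
1-\beta-\sum_j\frac{p_{ij}}{W+\Lambda_j}\ \ge\ 1-\beta-\frac CW\ =\ 0 .
\]
This proves the claim.

By the claim, $(k-z)H(z)\le(k-z)H(k)$ for all $z>0$. Also $H(z)=O(e^{(1-\beta)z})$, so the integrals below converge. We obtain
\[
\int_0^\infty\Big(\frac kz-1\Big)z^ke^{-z}H(z)\,dz\ \le\ H(k)\int_0^\infty(k-z)z^{k-1}e^{-z}\,dz\ =\ H(k)\,(k!-k!)\ =\ 0 .
\]
Integrating over the other prices gives $\int (k/\xi_i)f_t(x,\xi)\,d\xi\le\rho_t(x)$, which is the first statement.

The second statement follows from the first when $\mu_j(x_j)$ is a machine. When $\mu_j(x_j)=\emptyset$ we have $c_j(x_j)=1$, so $v_j(t,x)\in\{0,1\}$.
\end{proof}

To turn the field $v$ into trajectories, we use the superposition principle. We state it for bounded fields, which is all that we need.

\begin{lemma}[Theorem 8.2.1 in \cite{AGS}]\label{lem:super}
Let $(\nu_t)_{t\in[t_0,t_1]}$ be a weakly continuous family of probability measures on $\R^n$, and let $v:[t_0,t_1]\times\R^n\to\R^n$ be bounded and Borel. Suppose that
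\begin{equation}\label{eq:cont}
\int_{t_0}^{t_1}\!\!\int_{\R^n}\big(\partial_t\varphi+v\cdot\nabla_x\varphi\big)\,d\nu_t\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty\big((t_0,t_1)\times\R^n\big).
\end{equation}
Then there is a random absolutely continuous curve $Y:[t_0,t_1]\to\R^n$ such that $Y(t)$ has law $\nu_t$ for every $t$, and almost surely $Y'(t)=v(t,Y(t))$ for almost every $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Let $\nu_t$ be the law of $X(t)$ for $t\in[-A,W+A]$. This family is weakly continuous because $X$ has continuous paths. The paths are piecewise linear, with $X_j'(t)=1/c_j(X_j(t))$ at all but finitely many times. So for every test function $\varphi$,
\[
0=\E\int\frac{d}{dt}\varphi(t,X(t))\,dt=\E\int\Big(\partial_t\varphi(t,X(t))+\sum_j\frac{\partial_j\varphi(t,X(t))}{c_j(X_j(t))}\Big)dt .
\]
By Lemma~\ref{lem:capacity}, $\E[1/c_j(X_j(t))]=\int v_j\,d\nu_t\le1$. We may therefore exchange the expectation and the integral. Conditioning on $X(t)$ then gives~\eqref{eq:cont}.

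Let $Y$ be the random curve given by Lemma~\ref{lem:super}. By Lemma~\ref{lem:capacity}, almost surely each $Y_j$ is nondecreasing and $1$-Lipschitz, and $Y$ satisfies~\eqref{eq:cap}. After shifting time by $A$, the curve $Y$ is thus a partial schedule of length $W+2A$.

A job $j$ belongs to $F$ only if $Y(-A)$ is early for $j$ or $Y(W+A)$ is late for $j$. Let $S$ be an independent set. There are $2^{|S|}$ ways to assign one of these two reasons to each job of $S$. In each assignment, some set $S'\subseteq S$ with $|S'|\ge|S|/2$ receives a common reason. That reason concerns $Y$ at a single time, at which $Y$ has the same law as $X$. By Lemma~\ref{lem:tail}, the assignment has probability at most $(r/2)^{2|S'|}\le(r/2)^{|S|}$. Summing over the assignments gives $\Pr[S\subseteq F]\le r^{|S|}$.
\end{proof}

\subsection{Completing every job}
\label{sec:glue}

Lemma~\ref{lem:partial} misses some jobs. We know the law of $Y$ at each single time, but we have no locality for its paths, so we cannot repair a sample by resampling near a missed job. We will instead let different jobs follow different samples, while keeping the number of samples on each machine small.

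\begin{theorem}\label{thm:main}
For every integer $R\ge1$, every job shop has a fluid schedule, and hence a preemptive schedule, of length at most
\[
\Big(1+\frac1R\Big)^2C+5(R+1)^2D+28(R+1)^3P\ln(\Delta+2).
\]
\end{theorem}

The choice $R=\lceil3/\eps\rceil$ gives the bound stated in the introduction. The proof needs two lemmas. The first splits the jobs into $R$ groups of nearly equal congestion, and it is trivial for $R=1$. It rests on the following rounding theorem.

\begin{lemma}[Theorem 3 in \cite{Karp}]\label{lem:karp}
Let $B$ be a real matrix and let $b>0$. Suppose that in each column of $B$ the positive entries sum to at most $b$ and the negative entries sum to at least $-b$. Then every real vector $x$ can be rounded, each coordinate up or down, to an integral vector $\hat x$ such that every coordinate of $B\hat x-Bx$ is less than $b$.
\end{lemma}

\begin{lemma}\label{lem:groups}
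There is a map $g$ from the jobs to $\{0,\dots,R-1\}$ such that each group $g^{-1}(\gamma)$ has congestion at most $C/R+D$.
\end{lemma}

\begin{proof}
We encode the assignment constraints as rows with negative entries, as is done for flow schedules in~\cite{JRS}. Start from $x_{j\gamma}=1/R$ for every job $j$ and group $\gamma$. The matrix $B$ has a row $\sum_jp_{ij}x_{j\gamma}$ for each pair $(i,\gamma)$ and a row $-D\sum_\gamma x_{j\gamma}$ for each job $j$. Lemma~\ref{lem:karp} applies with $b=D$.

The rows of the second kind give $\sum_\gamma\hat x_{j\gamma}>0$, so we can choose $g(j)$ with $\hat x_{j,g(j)}=1$. The rows of the first kind give the bound on the congestion.
\end{proof}

Now suppose that for each group $\gamma$ and each integer $k\ge0$ we have a random subset $F_{\gamma,k}$ of that group. It will be the set of jobs missed by the $k$th sample for group $\gamma$. A \emph{cell} is a pair $(j,h)$, where $j$ is a job and $h\ge0$ is an integer \emph{height}. The \emph{sample} of the cell is
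\[
\sigma(j,h)=\Big(g(j),\ \Big\lfloor\frac{h+g(j)}R\Big\rfloor\Big),
\]
and the cell is \emph{blocked} if $j\in F_{\sigma(j,h)}$. The offset $g(j)$ makes different groups change samples at different heights.

\begin{lemma}\label{lem:perc}
Let $r=\frac14(\Delta+2)^{-2(R+1)}$. Suppose that the sets $F_{\gamma,k}$ are independent, and that $\Pr[S\subseteq F_{\gamma,k}]\le r^{|S|}$ for all $\gamma$, all $k$ and all independent sets $S$ of $G$. Then with positive probability there is a height $h(j)$ for every job $j$ such that
\begin{enumerate}
\item no cell $(j,h(j))$ is blocked, and
\item $|h(j)-h(j')|\le1$ whenever $j$ and $j'$ are adjacent in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define two kinds of steps between cells.
\begin{itemize}
\item A \emph{down step} goes from $(j,h)$, where $h\ge1$, to $(j',h-1)$ for some $j'\in N[j]$.
\item An \emph{up step} goes from $(j,h)$ to $(j,h^+)$, where $h^+$ is the least height above $h$ with $\sigma(j,h^+)\ne\sigma(j,h)$. Thus $h<h^+\le h+R$.
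\end{itemize}
A walk is \emph{admissible} if it starts at height $0$ and all of its up steps start at blocked cells. A cell is \emph{reachable} if some admissible walk, possibly without any steps, ends there.

Suppose that the heights of the reachable cells are bounded. Let $h(j)$ be the largest height at which a cell of job $j$ is reachable. The cell $(j,h(j))$ is not blocked, since otherwise an up step would lead higher. A down step shows that $h(j')\ge h(j)-1$ for every neighbor $j'$ of $j$. So both properties hold. It remains to show that the reachable heights are bounded with positive probability.

Fix an integer $K>\log_2n$, and suppose that some cell of height greater than $RK$ is reachable. Among the admissible walks to that cell, take one with the fewest up steps. It has at least $K$ of them. Let its $a$th up step start at a cell with job $j_a$ and sample $\sigma_a$. We claim that
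\begin{equation}\label{eq:sep}
\text{if } b\ge a+2 \text{ and } \sigma_a=\sigma_b,\text{ then } j_b\notin N[j_a].
\end{equation}
Suppose otherwise. Since $\sigma_a=\sigma_b$, the two jobs are in the same group and the two up steps end at the same height $h^+$. The cell $(j_b,h^+-1)$ has sample $\sigma_b$, so it is blocked. We can therefore go from $(j_a,h^+)$ down to $(j_b,h^+-1)$ and then up to $(j_b,h^+)$. This replaces a part of the walk that has $b-a\ge2$ up steps by one that has a single up step. That contradicts the choice of the walk and proves~\eqref{eq:sep}.

Cut the walk just after its $K$th up step. Since heights are nonnegative, the remaining walk has at most $RK$ down steps, and so at most $(R+1)K$ steps in all. We now count such walks without regard to admissibility. There are $n$ starting cells and at most $\Delta+2$ choices at each step, and no such walk is a proper prefix of another. Their number is thus at most $n(\Delta+2)^{(R+1)K}$.

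Fix one of these walks that satisfies~\eqref{eq:sep}, a condition that does not depend on the sets $F_{\gamma,k}$. Consider its up steps of odd index. There are at least $K/2$ of them. By~\eqref{eq:sep}, those that have a common sample involve distinct jobs, which form an independent set of $G$. Different samples are independent. Hence the walk is admissible with probability at most $r^{K/2}$.

The probability that some cell of height greater than $RK$ is reachable is therefore at most
\[
n\big((\Delta+2)^{R+1}\sqrt r\big)^K=n2^{-K}<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form the groups of Lemma~\ref{lem:groups}. Let $\beta=1/(R+1)$, and let $r$ be as in Lemma~\ref{lem:perc}. Then
\[
\ln\frac2r=\ln8+2(R+1)\ln(\Delta+2)\le\frac72(R+1)\ln(\Delta+2).
\]
For each group $\gamma$ and each $k\ge0$, draw an independent sample of the partial schedule of Lemma~\ref{lem:partial} for the jobs of that group, using $C/R+D$ as the bound on the congestion. Let $F_{\gamma,k}$ be the set of jobs that this sample misses. All samples have the same length $T_0$, and
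\[
T_0\le\frac{R+1}{R}\Big(\frac CR+D\Big)+4(R+1)\Big(D+7(R+1)P\ln(\Delta+2)\Big).
\]
Fix an outcome for which Lemma~\ref{lem:perc} provides heights $h(j)$. Let job $j$ follow its trajectory in the sample $\sigma(j,h(j))$. By the first property of the heights, every job is completed.

Consider a machine $i$. The jobs that use it form a clique of $G$, so by the second property their heights lie in $\{a,a+1\}$ for some $a$. The numbers $\lfloor(a+\gamma)/R\rfloor$ and $\lfloor(a+1+\gamma)/R\rfloor$ differ only if $R$ divides $a+1+\gamma$, and this happens for exactly one $\gamma\in\{0,\dots,R-1\}$. So the jobs that use $i$ follow at most $R+1$ different samples.

Each sample satisfies~\eqref{eq:cap}, and hence the total rate on machine $i$ is at most $R+1$ at almost all times. Slowing all jobs down by the factor $R+1$ gives a fluid schedule of length $(R+1)T_0$, which is within the stated bound. Lemma~\ref{lem:fluid} converts it to a preemptive schedule.
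\end{proof}

\begin{corollary}\label{cor:ratio}
Every job shop has a preemptive schedule of makespan $O(C+D+P\log(P/p))$.
\end{corollary}

\begin{proof}
Let $L=\max\{C,D\}$, so that $p\le P\le L$. A job uses at most $L/p$ machines, and a machine is used by at most $L/p$ jobs. Hence $\Delta+2\le3(L/p)^2$, and
\[
P\ln(\Delta+2)\le P\ln3+2P\ln\frac LP+2P\ln\frac Pp\le4L+2P\ln\frac Pp .
\]
Now apply Theorem~\ref{thm:main} with $R=1$.
\end{proof}

\begin{remark}
\emph{The makespan is $O(C+D)$ as soon as $\log(P/p)=O(L/P)$. For example, for any $\tau\ge2$, the nonzero totals $p_{ij}$ may range over the whole interval $[L/2^{\tau},\,L/\tau]$. The constant does not depend on $\tau$.}
\end{remark}

\section{Packet Routing and Large Totals}

We give two extensions of Theorem~\ref{thm:main}. Section~\ref{sec:unit} removes preemption when the operations have unit length. Section~\ref{sec:heavy} allows some jobs to spend a long time on one machine.

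\subsection{Unit operations}
\label{sec:unit}

In packet routing, the machines are the edges of a network and each job is a walk. An edge transmits at most one packet per step, and packets may wait at vertices. The congestion counts every traversal of an edge, and $P$ is the largest number of times that one walk uses one edge.

\begin{theorem}\label{thm:unit}
Packets on walks with congestion $C$ and dilation $D$, each of which uses every edge at most $P$ times, can be delivered in $O(C+D+P\log P)$ steps. For every $\eps\in(0,1)$, they can also be delivered in
\[
(1+\eps)C+O\big(\eps^{-2}D+\eps^{-3}P\log(C+D)\big)
\]
steps. The same bounds hold for every job shop with unit operations, without preemption.
\end{theorem}

\begin{proof}
Insert an idle operation of length $1$ between every two consecutive operations of each job. This at most doubles $D$ and leaves $C$, $P$ and $\Delta$ unchanged. We have $p\ge1$ and $\Delta\le CD$. Corollary~\ref{cor:ratio} and Theorem~\ref{thm:main} therefore give preemptive schedules within the two bounds. It suffices to turn a preemptive schedule of makespan $T$ for the padded instance into a schedule of $\lceil T\rceil$ steps for the original one.

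Suppose that an original operation $o$ starts at time $a_o$ and ends at time $b_o$. Its \emph{window} is the set of unit steps contained in $[\lfloor a_o\rfloor,\lceil b_o\rceil]$. If $o'$ is the next original operation of the same job, then $a_{o'}\ge b_o+1$, and so $\lceil b_o\rceil\le\lfloor a_{o'}\rfloor$. Any assignment of operations to steps in their windows thus respects the order within each job.

Fix a machine and integers $a<b$. Every operation of this machine whose window lies in $[a,b]$ was processed entirely within $[a,b]$, so there are at most $b-a$ such operations. Because windows are intervals, this is Hall's condition. Hence the operations of each machine can be assigned to distinct steps in their windows.
\end{proof}

\subsection{Jobs with a large total on one machine}
\label{sec:heavy}

Given a threshold $Q>0$, call a pair $(i,j)$ \emph{heavy} if $p_{ij}>Q$. We handle the heavy pairs by reserving a small share of the machine for each of them.

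\begin{theorem}\label{thm:heavy}
Suppose that each machine is in at most $\kappa$ heavy pairs. Then for every $\eps\in(0,1)$ there is a preemptive schedule of makespan
\[
(1+\eps)C+O\Big(\eps^{-2}D+\eps^{-3}\big(\kappa D+Q\log(\Delta+2)\big)\Big).
\]
In particular, every job shop has a preemptive schedule of makespan
\[
(1+\eps)C+O\Big(\eps^{-2}D+\eps^{-3}\sqrt{CD\log(\Delta+2)}\Big).
\]
\end{theorem}

\begin{proof}
For $\kappa=0$ the first bound is Theorem~\ref{thm:main}, so let $\kappa\ge1$. Put $R=\lceil7/\eps\rceil$. Replace every operation that belongs to a heavy pair by an idle operation that is $R\kappa$ times as long. The new job shop has dilation at most $R\kappa D$, and all of its job--machine totals are at most $Q$. Neither the congestion nor $\Delta$ increases. Apply Theorem~\ref{thm:main} to it.

In the resulting fluid schedule, idle operations advance at rate at most $1$. When we return to the original operations, a heavy pair therefore advances at rate at most $1/(R\kappa)$. The total rate on each machine is then at most $1+1/R$. Slowing down by this factor gives a fluid schedule of length
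\[
(1+1/R)^3C+O\big(R^3\kappa D+R^3Q\log(\Delta+2)\big).
\]
Since $(1+1/R)^3\le1+7/R\le1+\eps$, the first bound follows from Lemma~\ref{lem:fluid}.

For the second bound, note that each machine is in at most $C/Q$ heavy pairs, and choose $Q=\sqrt{CD/\ln(\Delta+2)}$.
\end{proof}

\begin{remark}
\emph{With no assumption on $P$, the optimal makespan is thus $(1+o(1))C$ whenever $D\log(\Delta+2)=o(C)$. It is $O(C+D)$ whenever $C$ and $D$ differ by a factor of $\Omega(\log(\Delta+2))$ in either direction.}
\end{remark}

\section{Open Problems}
\label{sec:open}

We have shown that repeated visits cost only a constant factor over congestion plus dilation, provided that no job concentrates too much of its work on one machine. Three questions remain.

\medskip
\noindent\textbf{Unrestricted totals.}
Does every job shop have a preemptive schedule of makespan $O(C+D)$? The cases that we leave open mix large and very small totals $p_{ij}$. Large totals limit how small the failure probability in Lemma~\ref{lem:partial} can be, while very small totals allow the degree in Lemma~\ref{lem:perc} to be large. Corollary~\ref{cor:ratio} handles each exponential range of totals on its own, but one job can alternate between many such ranges.

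\medskip
\noindent\textbf{Efficient algorithms.}
Lemmas~\ref{lem:groups} and~\ref{lem:perc} are constructive once the samples are given. Our use of the superposition principle is not. A polynomial-time sampler for Lemma~\ref{lem:partial} would give a constant-factor approximation algorithm for the job shops considered here.

\medskip
\noindent\textbf{Sharp constants.}
We have not optimized the dependence on $\eps$ in Theorem~\ref{thm:main}. What is the smallest coefficient of $D$ that is compatible with a leading term of $(1+\eps)C$ when $P\log(\Delta+2)$ is negligible?

\end{document}
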